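\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\problem}[3]{\par\medskip\noindent
\begin{tabular}{@{\quad}l p{0.78\textwidth}}
\multicolumn{2}{@{\quad}l}{#1}\\
\textbf{Input:} & #2\\
\textbf{Question:} & #3
\end{tabular}\par\medskip}

\title{On Supports for Hypergraphs with Sparse Delaunay Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

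\begin{document}
\maketitle

\begin{abstract}
A support of a hypergraph $H=(X,\EE)$ is a graph on $X$ in which every hyperedge induces a connected subgraph. Every support contains the \emph{Delaunay graph} of $H$, whose edges are the hyperedges of size two. So the induced subhypergraphs of $H$ can have sparse supports only if they have sparse Delaunay graphs.

We prove that this necessary condition is sufficient up to a factor of $\log\log n$, where $n=|X|$. If the Delaunay graph on every $S\subseteq X$ has at most $\delta|S|$ edges, where $\delta\ge2$, then $H$ has a support with $O(\delta^9\,n\log\log n)$ edges, and one can be found in expected polynomial time. The factor $\log\log n$ is needed already for $\delta=11$. Within the same bound, every hyperedge can be made to induce a subgraph of radius two.

Raman and Singh asked which hypergraphs have a support with a linear number of edges. Our results answer this for hereditary classes, both in terms of Delaunay graphs, up to the optimal factor above, and exactly, in terms of fractional sunflowers. No host graph, embedding or non-piercing condition is assumed. As an application, every family of planar regions of near-linear union complexity has a dual support that is only a factor of about $\log\log n$ away from linear size.
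\end{abstract}

\section{Introduction}\label{sec:intro}

A hypergraph $H=(X,\EE)$ has a finite vertex set $X$ and a family $\EE$ of subsets of $X$, its \emph{hyperedges}. A graph $Q$ on $X$ is a \emph{support} of $H$ if $Q[E]$ is connected for every nonempty $E\in\EE$. Supports arise in circuit layout, in drawings of set systems and in the design of overlay networks. In computational geometry, supports and their relatives are used to analyze local search \citep{MR10,RR20} and to construct $\varepsilon$-nets \citep{PR08}. Each of these uses calls for a support with few edges.

The known constructions of sparse supports depend on the way the hypergraph is drawn. \citet{RR20} constructed planar supports for non-piercing regions in the plane. \citet{RS26} constructed supports of genus at most $g$ for cross-free subgraphs of a graph of genus $g$. They closed by asking for necessary and sufficient conditions under which a hypergraph has a sparse support. They suggested two meanings of sparse: having small separators, and having a linear number of edges. This paper is about the second.

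Any hypergraph acquires a star as a support once a new vertex is added to all its hyperedges. It is therefore natural to study \emph{hereditary} classes, those closed under deleting vertices. Geometric hypergraphs form such classes, and the applications to local search and to $\varepsilon$-nets use supports of induced subhypergraphs.

There is one evident obstacle to sparsity. If a hyperedge meets a set $S$ in exactly two vertices, then these two are adjacent in every support on $S$. Such pairs form the \emph{Delaunay graph} on $S$. The largest ratio of edges to vertices among all these graphs is the \emph{Delaunay density} of $H$. This parameter is well understood for geometric families, as it is controlled by the complexity of the union. However, it only records hyperedges at the moment when two of their vertices remain, whereas a support has to connect all the vertices of every hyperedge at once.

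We determine the gap between these two requirements. Bounded Delaunay density implies a support with $O(n\log\log n)$ edges, and this bound is attained. The best general bound that we know of before is $O(n\log n)$, from a standard random-order argument. The factor $\log\log n$ has the same origin as the one in the Erd\H{o}s--Sauer problem on regular subgraphs. Our supports are sparse in their number of edges and in their degeneracy. They need not have small separators, so they do not by themselves give approximation schemes.

\subsection{Problems studied}

The first problem asks for a converse to the obstacle above.

\problem{Sparse Support}
{A hypergraph $H$ on $n$ vertices with Delaunay density at most $\delta$.}
{How many edges may a support of $H$ need, in terms of $n$ and $\delta$?}

A support connects a hyperedge, but possibly by long paths. We say that it has \emph{radius at most $r$} if every nonempty hyperedge $E$ has a vertex within distance $r$, in $Q[E]$, of all the others.

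\problem{Support of Small Radius}
{A hypergraph $H$ on $n$ vertices with Delaunay density at most $\delta$.}
{How many edges may a support of radius one or two need?}

The primal, dual and intersection hypergraphs of \citet{RS26} are all special cases of this setting.

\subsection{Related Work}

\citet{JP87} showed that it is NP-hard to decide whether a hypergraph has a planar support. Besides the constructions mentioned above, supports are known for non-piercing subgraphs of graphs of bounded treewidth \citep{RS25} and for hypergraphs arising in distance domination \citep{BC26}. \citet{DR26} gave fast constructions for non-piercing rectangles.

Bounded Delaunay density has been studied under several names. \citet{S07} derived it from linear union complexity and used it for coloring. \citet{AKP21} showed that it bounds the VC-dimension and the number of small hyperedges, and \citet{JKSY22} call it the hereditary linear Delaunay property. It is the case of depth two of the shallow-cell complexity of \citet{CGKS12}, on which LP rounding for geometric covering is based; see \citet{BCM26} for a recent account. Our result thus links the structure behind LP rounding to the structure behind local search.

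The closest work in technique concerns regular subgraphs. \citet{PRS95} constructed graphs with $\Omega(n\log\log n)$ edges and no $3$-regular subgraph. \citet{JS23} proved a matching upper bound, and \citet{CJMM24} determined its dependence on the degree. Our lower bound uses the construction of Pyber, R\"odl and Szemer\'edi. From Janzer and Sudakov we take two ideas: grouping sizes into doubly exponential classes, and equalizing degrees within a class by sampling one side of a bipartite graph. Their sampling step needs small codegrees, while hyperedges here may overlap in any way. We replace that step by a variational argument with no hypothesis on codegrees. Its choice of a maximizer is in the spirit of the passage to a spread link in \citet{ALWZ21}. A factor $\log\log n$ also appears in the geometric incidence bounds of \citet{CH23}, which concern incidence graphs without large bicliques.

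\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the logarithm to base two. For $S\subseteq X$, the \emph{induced subhypergraph} is $H[S]=(S,\{E\cap S:E\in\EE\})$. A class of hypergraphs is \emph{hereditary} if it is closed under taking induced subhypergraphs. A graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbors.

\begin{definition}[Delaunay density]
The Delaunay graph of a hypergraph has its hyperedges of size two as edges. We say that $H$ has Delaunay density at most $\delta$ if, for every $S\subseteq X$, the Delaunay graph of $H[S]$ has at most $\delta|S|$ edges.
\end{definition}

This property survives the deletion of vertices and of hyperedges. Unless stated otherwise, $H$ has $n$ vertices and Delaunay density at most $\delta$, where $\delta\ge2$ is an integer. Constants hidden in $O(\cdot)$ are absolute.

\begin{definition}[Link and petals]
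The link of a vertex $v$ in a set $S\ni v$ is
\[
\LL_S(v)=\{(E\cap S)\setminus\{v\}\;:\;v\in E\in\EE,\ |E\cap S|\ge2\}.
\]
Its members are the petals of $v$. We write $\LL_S(v;r)$ for the petals of size at most $r$, and $\LL_S(v;s,t)$ for the petals $P$ with $s<|P|\le t$. The subscript is omitted when $S=X$.
\end{definition}

For a family $\FF$ of nonempty sets, $\tau(\FF)$ is the least size of a set meeting all its members, and $\tau^*(\FF)$ is the value of the fractional relaxation. By LP duality, $\tau^*(\FF)>k$ if and only if some probability measure on $\FF$ gives measure less than $1/k$ to $\{P\in\FF:x\in P\}$ for every $x$. For $\FF=\LL(v)$ we call such a measure a \emph{fractional $k$-sunflower at $v$}. The basic example is the uniform measure on more than $k$ pairwise disjoint petals.

We use the following standard facts on VC-dimension.

\begin{theorem}[\citealp{HW87,BEHW89}]\label{thm:vc}
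Consider a finite range space of VC-dimension at most $d$, where $d\ge1$.
\begin{enumerate}
\item[(i)] Let $\mu$ be a probability measure on its ground set and $0<\varepsilon\le1/2$. With probability at least $1/2$, a sample of $O((d/\varepsilon)\log(1/\varepsilon))$ independent points from $\mu$ meets every range of measure at least $\varepsilon$.
\item[(ii)] The unions of at most $k$ ranges have VC-dimension $O(dk\log(2k))$.
\end{enumerate}
\end{theorem}

Let $\FF$ be a nonempty family of nonempty sets with VC-dimension at most $d$. Applying (i) to an optimal fractional hitting set gives
\begin{equation}\label{eq:round}
\tau(\FF)=O\bigl(d\,\tau^*(\FF)\log(2\tau^*(\FF))\bigr),
\end{equation}
and a hitting set of this size can be found in expected polynomial time. We also use the Sauer--Shelah bound: a family of VC-dimension at most $d$ on $z$ points has at most $(z+1)^d$ members.

\section{Contribution}\label{sec:contribution}

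The main result is that the Delaunay density determines the size of supports up to a polynomial in $\delta$ and a factor $\log\log n$, and that this factor cannot be removed.

\subsection{Existence of Supports}

\begin{theorem}\label{thm:upper}
Let $H$ have Delaunay density at most $\delta$ and hyperedges of size at most $\Delta$, where $\Delta\ge4$. Then $H$ has an $O(\delta^9\log\log\Delta)$-degenerate support. In particular, for $n\ge4$ it has a support with $O(\delta^9\,n\log\log n)$ edges. Given $H$ and $\delta$, such a support can be computed in expected polynomial time.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every sufficiently large power of two $n$, there is a hypergraph on $n$ vertices with Delaunay density at most $11$ all of whose supports have at least $n(\log\log n-4)$ edges.
\end{theorem}

Sparse Delaunay graphs are therefore not quite enough for linear size. The exact condition is the following. It is elementary, and we record it because the proof of Theorem~\ref{thm:upper} works with the same obstruction.

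\begin{theorem}\label{thm:char}
The following are equivalent for a hereditary class of hypergraphs.
\begin{enumerate}
\item[(a)] There is a $c$ such that every member $(X,\EE)$ has a support with at most $c|X|$ edges.
\item[(b)] There is a $D$ such that every member has a $D$-degenerate support.
\item[(c)] There is a $k$ such that no nonempty member has a fractional $k$-sunflower at every vertex.
\end{enumerate}
\end{theorem}

\subsection{Supports of Small Radius}

The lower bound of Theorem~\ref{thm:lower} allows any radius. The upper bound holds already for radius two.

\begin{theorem}\label{thm:radius}
Let $H$ have $n\ge4$ vertices and Delaunay density at most $\delta$. Then $H$ has a support of radius at most two with $O(\delta^9\,n\log\log n)$ edges.
\end{theorem}

For radius one and bounded $\delta$, the worst case is $\Theta(n\log n)$; see Section~\ref{sec:contrast}.

\subsection{Geometric Hypergraphs}

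The \emph{dual hypergraph} of a family $\RR$ of regions has vertex set $\RR$ and a hyperedge $\{R\in\RR:x\in R\}$ for each point $x$. The regions below may pierce one another.

\begin{corollary}\label{cor:union}
Let $\RR$ be a family of $n\ge4$ closed Jordan regions in general position in the plane, and let $u\ge1$. Suppose that the boundary of the union of any $N$ of them contains at most $uN$ crossings of their boundary curves. Then the dual hypergraph of $\RR$ has a support of radius at most two with $O(u^9\,n\log\log n)$ edges. For triangles whose angles are bounded below by a fixed positive constant, the number of edges is $O(n(\log^*n)^9\log\log n)$.
\end{corollary}

\begin{corollary}\label{cor:crossfree}
For fixed $g$, the hypergraph of a cross-free intersection system of genus $g$ has a support of radius at most two with $O(n\log^*n)$ edges, where $n\ge4$ is its number of vertices.
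\end{corollary}

\smallskip\noindent\textbf{A guide to the reader:}
Section~\ref{sec:contrast} compares Delaunay graphs with supports and proves Theorems~\ref{thm:lower} and~\ref{thm:char}. Section~\ref{sec:sharing} develops \emph{anchor sharing}, our main tool. Section~\ref{sec:construction} uses it to prove Theorems~\ref{thm:upper} and~\ref{thm:radius}. The applications are in Section~\ref{sec:applications}, and open problems are in Section~\ref{sec:conclusion}.

\section{Delaunay Graphs and Supports}\label{sec:contrast}

We first translate supports into hitting sets for links.

\begin{observation}\label{obs:peel}
\begin{enumerate}
\item[(i)] If $Q$ is a support of $H[S]$, then $\sum_{v\in S}\tau(\LL_S(v))\le2|E(Q)|$.
\item[(ii)] If every nonempty $S\subseteq X$ contains a vertex $v$ with $\tau(\LL_S(v))\le D$, then $H$ has a $D$-degenerate support.
\end{enumerate}
\end{observation}
\begin{proof}
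For (i), the neighbors of $v$ in $Q$ meet every petal of $v$. For (ii), choose such a vertex $v$ for $S=X$. By induction $H[X\setminus\{v\}]$ has a $D$-degenerate support. Add $v$ as the last vertex and join it to a smallest hitting set of $\LL(v)$. For each hyperedge $E\ni v$, the set $E\setminus\{v\}$ is either empty, or is connected and contains a neighbor of $v$.
\end{proof}

Delaunay density bounds both the primal and the dual VC-dimension. The first bound appears in \citet{AKP21}.

\begin{observation}\label{obs:vc}
The VC-dimension of $H$, and hence of every link, is at most $2\delta+1$. For $\FF\subseteq\LL(v)$, the range space on the ground set $\FF$ with ranges $\{P\in\FF:x\in P\}$, $x\in X\setminus\{v\}$, has VC-dimension less than $\binom{2\delta+2}{2}$.
\end{observation}
\begin{proof}
A complete graph on $2\delta+2$ vertices has more than $\delta(2\delta+2)$ edges, so it is not the Delaunay graph of any $H[S]$. A shattered set has a complete Delaunay graph, which proves the first claim.

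Suppose that $\binom{2\delta+2}{2}$ petals are shattered in the second range space. Index them by the pairs from $\{1,\dots,2\delta+2\}$. For each $i$, choose $x_i\ne v$ lying in exactly those of these petals whose index contains $i$. The $x_i$ are distinct and have a complete Delaunay graph, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (b) implies (a). By Observation~\ref{obs:peel}(i), (a) gives in every nonempty member a vertex with $\tau^*(\LL(v))\le\tau(\LL(v))\le2c$, so it implies (c).

Assume (c), where we may take $k\ge2$ to be an integer, and let $H$ be a member. Every nonempty $S$ contains a vertex $v$ with $\tau^*(\LL_S(v))\le k$. The Delaunay neighbors of $v$ in $H[S]$ are singleton petals, so there are at most $k$ of them. A Delaunay edge of $H[S]$ remains one when other vertices are deleted. Deleting such vertices $v$ one at a time therefore shows that $H$ has Delaunay density at most $k$. By Observation~\ref{obs:vc} and \eqref{eq:round}, $\tau(\LL_S(v))=O(k^2\log k)$, and Observation~\ref{obs:peel}(ii) gives (b).
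\end{proof}

The next lemma is the logarithmic bound. It is a random-order argument in the style of \citet{CS89} and of the least-element lists of \citet{C97}.

\begin{lemma}\label{lem:stars}
Let $S\subseteq X$ and let $r\ge1$ be an integer.
\begin{enumerate}
\item[(i)] $\sum_{v\in S}\tau(\LL_S(v;r))\le2\delta(3+\ln r)|S|$.
\item[(ii)] The hyperedges of $H[S]$ of size at most $r+1$ have a support of radius at most one with at most $2\delta(3+\ln r)|S|$ edges.
\item[(iii)] At most $3\delta r|S|$ pairs of vertices lie in a common hyperedge of $H[S]$ of size at most $r+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the vertices of $S$ independent uniform times in $[0,1]$. Let $N(v)$ consist of the earliest vertex of each petal in $\LL_S(v;r)$. For $u\ne v$, let $\varphi_{vu}(t)$ be the probability that some $P\in\LL_S(v;r)$ contains $u$ and has all its other vertices later than $t$. This event does not depend on the times of $u$ and $v$, and
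\[
\Pr[u\in N(v)]=\int_0^1\varphi_{vu}(t)\,dt.
\]

Let $S_t$ be the set of vertices of time at most $t$. If the event holds and $u,v\in S_t$, then $\{u,v\}$ is a Delaunay edge of $H[S_t]$. Summing over ordered pairs gives $t^2\sum\varphi_{vu}(t)\le2\delta\,\Ex|S_t|$, that is,
\[
\sum_{v,u}\varphi_{vu}(t)\le 2\delta|S|/t .
\]

Call $(v,u)$ \emph{close} if $u$ lies in a member of $\LL_S(v;r)$. A close pair has $\varphi_{vu}(1/r)\ge(1-1/r)^{r-1}\ge1/e$. So there are at most $2e\delta r|S|$ close ordered pairs, which proves (iii). All other pairs have $\varphi_{vu}=0$. Splitting the integral at $1/r$,
\[
\Ex\sum_v|N(v)|\le\frac1r\cdot2e\delta r|S|+\int_{1/r}^1\frac{2\delta|S|}{t}\,dt\le2\delta(3+\ln r)|S|.
\]
Fix an outcome attaining this bound. Each $N(v)$ is a hitting set of $\LL_S(v;r)$, which gives (i). For (ii), join each $v$ to $N(v)$. The earliest vertex of a hyperedge of size at most $r+1$ is then adjacent to all its other vertices.
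\end{proof}

The logarithm in (ii) is necessary. Take all intervals of $\{1,\dots,n\}$, with $n$ a power of two. The Delaunay graphs are paths. In a support of radius one, each dyadic interval has a vertex adjacent to the whole opposite half of that interval. These edges are distinct for distinct dyadic intervals, and there are $(n/2)\log n$ of them.

We now prove the lower bound for arbitrary radius, using the construction of \citet{PRS95}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=\lfloor\log\log n\rfloor-2$. For $1\le j\le K$ put $s_j=2^{2^j}\le n^{1/4}$ and $b_j=n/s_j$. Choose independent uniformly random maps $h_j:X\to\{1,\dots,b_j\}$. The hyperedges of \emph{level} $j$ are the nonempty fibers of $h_j$.

\emph{Supports are large.} Let $c(u,v)$ be the number of levels $j$ with $h_j(u)=h_j(v)$. A support $Q$ contains a spanning tree of each fiber, so
\[
\sum_{uv\in E(Q)}c(u,v)\ge\sum_j(n-b_j)\ge Kn-n/2.
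\]
Let $Z=\sum_{\{u,v\}}\binom{c(u,v)}2$. Since $c\le1+\binom c2$ for all integers $c\ge0$, we get $|E(Q)|\ge Kn-n/2-Z$. Also $\Ex Z\le\binom n2\binom K2b_K^{-2}\le K^2\sqrt n/4$. So for large $n$, with probability at least $3/4$ we have $Z\le n/2$. Every support then has at least $(K-1)n\ge n(\log\log n-4)$ edges.

\emph{Delaunay graphs are sparse.} Fix $S$ with $|S|=x\ge1$, and put $y=n/x$. Level $j$ contributes at most $\min(b_j,x/2)$ Delaunay edges to $H[S]$. The levels with $s_j\ge y$ have $b_j\le x$, so together they contribute at most $2x$. At most one level has $\sqrt y<s_j<y$, and it contributes at most $x/2$.

For the levels with $s_j\le\sqrt y$, reveal the values $h_j(u)$, $u\in S$, one at a time. A \emph{collision} is a value already seen at the same level. Each Delaunay edge from these levels causes a collision, and each step is a collision with conditional probability at most $x/b_j=s_j/y$. The number of collisions is thus dominated by a sum of independent Bernoulli variables whose mean is at most $2x/\sqrt y$. By the Chernoff bound, it reaches $8x$ with probability at most $(e/(4\sqrt y))^{8x}$.

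There are at most $(ey)^x$ sets of size $x$, and $y\ge1$. So the probability that this happens for some $S$ is at most $\sum_{x\ge1}(e^9/4^8)^x<1/7$. Otherwise the Delaunay density is at most $2+1/2+8\le11$. Both conclusions hold together with positive probability.
\end{proof}

\section{Anchor Sharing}\label{sec:sharing}

Suppose that many vertices have a few large petals that are hard to hit. To contradict Lemma~\ref{lem:stars}(i), we look for a set $S$ on which these petals are nonempty but small. We put into $S$ some of the vertices, together with an \emph{anchor} from each of their petals.

Two requirements compete. The chosen vertices must share their anchors, since otherwise the anchors dominate $|S|$. They must also seldom lie in each other's petals, although vertices with a common anchor may well do so. The following lemma meets both. In it, $A(v)$ is the set of anchors of $v$, and $\Gamma(v)$ is the set of vertices that $v$ should avoid.

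\begin{lemma}[Anchor sharing]\label{lem:sharing}
Let $m\ge1$ be an integer, let $\Lambda\ge1$, and let $V$ and $R$ be nonempty finite sets. For each $v\in V$ let $A(v)\subseteq R$ and $\Gamma(v)\subseteq V\setminus\{v\}$ satisfy $1\le|A(v)|\le m$ and $|\Gamma(v)|\le\Lambda$. Suppose that
\begin{equation}\label{eq:hyp}
|V|\ge m^2\Lambda^{1-1/m}|R|.
\end{equation}
Then there is a random set $W\subseteq V$ such that
\begin{enumerate}
\item[(i)] $\Pr[v\in W]=1/\Lambda$ for every $v\in V$;
\item[(ii)] $\Ex\bigl|\bigcup_{v\in W}A(v)\bigr|\le4|V|/\Lambda$;
\item[(iii)] $\Ex\bigl[\,|\Gamma(v)\cap W|\;\big|\;v\in W\bigr]\le6m^3$ for every $v\in V$.
\end{enumerate}
\end{lemma}

A first attempt is to sample anchors independently and keep the vertices whose anchors all survive. This fails when several anchors tend to occur together, because their users then survive in large clumps. Such anchors should be sampled as one unit. We let an optimization problem choose both the units and their probabilities.

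\begin{definition}[Optimal weighting]
Put $\theta=\Lambda^{-1/m}\le1$. A unit is a nonempty subset of $R$ with at most $m$ elements. A weighting $w$ assigns a nonnegative real to every unit, with $w(\{a\})\ge\theta$ for all $a\in R$. Write $\|w\|=\sum_Uw(U)$, and let
\[
\val_v(w)=\max_{\PP}\prod_{U\in\PP}w(U),\qquad
\Phi(w)=\sum_{v\in V}\ln\val_v(w)-m^3\Lambda\|w\|,
\]
where $\PP$ ranges over the partitions of $A(v)$ into units. A weighting is optimal if it maximizes $\Phi$.
\end{definition}

The partition into singletons gives $\val_v(w)\ge\theta^m>0$, so $\Phi$ is continuous. It tends to $-\infty$ as $\|w\|\to\infty$. Hence an optimal weighting exists. Fix one, call it $w$, and for each $v$ fix a partition $\PP(v)$ attaining $\val_v(w)$.

\begin{proposition}\label{prop:optimal}
\begin{enumerate}
\item[(a)] Every $U\in\PP(v)$ has $w(U)\ge\theta^{|U|}$.
\item[(b)] $\|w\|\le4|V|/(m^2\Lambda)$.
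\item[(c)] For every nonempty collection $I$ of units,
\[
|\{u\in V:I\subseteq\PP(u)\}|\le e\,m^3\Lambda\prod_{U\in I}w(U).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Otherwise, splitting $U$ into singletons would increase the product.

(b) Let $w'$ be $w/e$, except that $w'(\{a\})=\max(w(\{a\})/e,\theta)$. Then $\val_v(w')\ge e^{-m}\val_v(w)$ and $\|w'\|\le\|w\|/e+\theta|R|$. From $\Phi(w')\le\Phi(w)$ we obtain
\[
m^3\Lambda\bigl((1-1/e)\|w\|-\theta|R|\bigr)\le m|V|.
\]
Hypothesis \eqref{eq:hyp} says that $\theta|R|\le|V|/(m^2\Lambda)$. So $(1-1/e)\|w\|\le2|V|/(m^2\Lambda)$, which implies (b).

(c) Let $N=\{u:I\subseteq\PP(u)\}$, and assume that $N\ne\emptyset$. Then $U^*=\bigcup_{U\in I}U$ is a unit. Increase $w(U^*)$ by $y=e\prod_{U\in I}w(U)$. No value $\val_u$ decreases. For $u\in N$, replacing the parts in $I$ by the single part $U^*$ shows that $\val_u$ is multiplied by at least $e$. Thus $\Phi$ changes by at least $|N|-m^3\Lambda y$, and optimality gives $|N|\le m^3\Lambda y$.
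\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sharing}]
Declare each unit $U$ \emph{open} independently with probability $p(U)=\min(1,m\,w(U))$. By Proposition~\ref{prop:optimal}(a),
\[
\pi_v:=\prod_{U\in\PP(v)}p(U)\ge\theta^{|A(v)|}\ge\theta^m=1/\Lambda.
\]
So each $v$ can toss its own independent coin with success probability $1/(\Lambda\pi_v)$. Put $v$ in $W$ if its coin succeeds and all units of $\PP(v)$ are open. This gives (i).

Every anchor of a vertex of $W$ lies in an open unit. By Proposition~\ref{prop:optimal}(b), the expected number of such anchors is at most $\sum_U|U|\,p(U)\le m^2\|w\|\le4|V|/\Lambda$. This gives (ii).

Fix $v$. For $u\ne v$, let $I(u)$ be the set of units $U\in\PP(u)\cap\PP(v)$ with $p(U)<1$. Then
\[
\Pr[u\in W\mid v\in W]=\frac1\Lambda\prod_{U\in I(u)}\frac1{m\,w(U)} .
\]
The vertices $u\in\Gamma(v)$ with $I(u)=\emptyset$ contribute at most $|\Gamma(v)|/\Lambda\le1$ to the expectation in (iii). For a nonempty $I\subseteq\PP(v)$, Proposition~\ref{prop:optimal}(c) shows that the vertices with $I(u)=I$ contribute at most $e\,m^3\,m^{-|I|}$. Since $|\PP(v)|\le m$,
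\[
\sum_{\emptyset\ne I\subseteq\PP(v)}m^{-|I|}\le(1+1/m)^m-1\le e-1.
\]
The total is at most $1+e(e-1)m^3\le6m^3$.
\end{proof}

\section{Construction of Supports}\label{sec:construction}

We first show that, for almost every vertex, the petals with sizes between $s$ and $s^{1+\gamma}$ have a hitting set whose size depends only on $\delta$. Here $\gamma>0$ also depends only on $\delta$. All sizes are covered by $O(\gamma^{-1}\log\log\Delta)$ such ranges.

\subsection{Petals of Comparable Size}

Anchor sharing handles boundedly many petals for each vertex. The following lemma supplies them. It is a quantitative $(p,q)$-type statement, in the manner of \citet{AK92} and \citet{M04}.

\begin{lemma}\label{lem:local}
There is an absolute constant $C_0\ge1$ with the following property. If $k\ge2$ is an integer and $\LL\subseteq\LL(v)$ has $\tau^*(\LL)>2k$, then some $\FF\subseteq\LL$ has $|\FF|\le C_0\delta^2k\log k$ and $\tau(\FF)>k$.
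\end{lemma}
\begin{proof}
Take a probability measure on $\LL$ under which each vertex lies in petals of total measure less than $1/(2k)$. For every $T\subseteq X\setminus\{v\}$ with $1\le|T|\le k$, the range $\{P\in\LL:P\cap T=\emptyset\}$ has measure more than $1/2$. These ranges are complements of unions of at most $k$ of the ranges in Observation~\ref{obs:vc}. By Theorem~\ref{thm:vc}(ii), their VC-dimension is $O(\delta^2k\log k)$. By Theorem~\ref{thm:vc}(i) with $\varepsilon=1/2$, some $\FF\subseteq\LL$ of size $O(\delta^2k\log k)$ meets all of them. Thus every such $T$ misses a member of $\FF$.
\end{proof}

Fix the parameters
\[
k=\lceil C_1\delta\log\delta\rceil,\qquad m=\lceil C_0\delta^2k\log k\rceil,\qquad \gamma=\frac1{4m^2}.
\]
Since $\ln m=O(\log\delta+\log C_1)$, we can choose the absolute constant $C_1$ so that, for all $\delta\ge2$,
\begin{equation}\label{eq:k}
k\ge20\,\delta\bigl(3+\ln(15m^3)\bigr).
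\end{equation}

\begin{lemma}\label{lem:key}
Let $s\ge\gamma^{-2/\gamma}$. At most $n\,s^{-\gamma}$ vertices $v$ satisfy $\tau^*(\LL(v;s,s^{1+\gamma}))>2k$.
\end{lemma}
\begin{proof}
Put $t=s^{1+\gamma}$ and $\Lambda=mt$. Let $B$ be the set of these vertices, and suppose that $|B|>ns^{-\gamma}$. For each $v\in B$, Lemma~\ref{lem:local} gives a family $\FF(v)\subseteq\LL(v;s,t)$ of at most $m$ petals with $\tau(\FF(v))>k$. Let $Y(v)$ be the union of these petals. Then $v\notin Y(v)$ and $|Y(v)|\le\Lambda$.

\emph{Choosing the anchors.} Form $R\subseteq X$ by taking each vertex independently with probability $1/t$. Let $V$ be the set of $v\in B$ such that $R$ meets every petal in $\FF(v)$ and $|R\cap Y(v)|\le3m$.

Fix $v\in B$. Each of its petals is met with probability at least $1-e^{-s/t}\ge s^{-\gamma}/2$. These are increasing events, so by Harris's inequality all are met with probability at least $2^{-m}s^{-\gamma m}$.

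To bound $|R\cap Y(v)|$, go through the petals in a fixed order. If the current petal contains no revealed vertex of $R$, reveal its remaining vertices one by one, until a vertex of $R$ appears or the petal is exhausted. This process decides whether all petals are met, and it reveals at most $m$ vertices of $R$. Given its outcome, the expected number of further vertices of $R$ in $Y(v)$ is at most $\Lambda/t=m$. This number is therefore at most $2m$ with probability at least $1/2$. Hence $\Pr[v\in V]\ge2^{-m-1}s^{-\gamma m}$, and
\[
\Ex|V|>2^{-m-1}\,n\,s^{-\gamma(m+1)}\ge2^{-m-1}\,n\,s^{-1/(2m)}.
\]
On the other hand,
\[
m^2\Lambda^{1-1/m}\,\Ex|R|=m^2(mt)^{1-1/m}\,n/t\le m^3\,n\,s^{-1/m}.
\]
Our assumption on $s$ gives $s^{1/(2m)}\ge(4m^2)^{4m}\ge2^{m+1}m^3$. So some outcome has $|V|>m^2\Lambda^{1-1/m}|R|$. Fix it. Then $V$ is nonempty, and hence so is $R$.

\emph{Sharing the anchors.} For $v\in V$, form $A(v)$ by choosing one vertex of $R$ from each petal in $\FF(v)$, and put $\Gamma(v)=Y(v)\cap V$. Let $W$ be the random set given by Lemma~\ref{lem:sharing}, and put
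\[
S=W\cup\bigcup_{v\in W}A(v).
\]
By parts (i) and (ii) of that lemma, $\Ex|S|\le5|V|/\Lambda$. Call $v\in W$ \emph{quiet} if $|\Gamma(v)\cap W|\le12m^3$. By parts (i) and (iii) and Markov's inequality, the expected number of quiet vertices is at least $|V|/(2\Lambda)$.

Let $v$ be quiet and put $r=15m^3$. Since $S\subseteq R\cup W$, we have $|S\cap Y(v)|\le3m+12m^3\le r$. For every $P\in\FF(v)$, the set $P\cap S$ contains an anchor of $v$, so it is nonempty and belongs to $\LL_S(v;r)$. A hitting set of $\LL_S(v;r)$ therefore meets every member of $\FF(v)$, and $\tau(\LL_S(v;r))>k$.

Apply Lemma~\ref{lem:stars}(i) to each outcome of $S$ and take expectations:
\[
k\cdot\frac{|V|}{2\Lambda}<\Ex\sum_{v\in S}\tau(\LL_S(v;r))\le2\delta(3+\ln r)\cdot\frac{5|V|}{\Lambda}.
\]
This contradicts \eqref{eq:k}.
\end{proof}

\subsection{Supports of Small Degeneracy}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
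Define integers $a_0=\lceil2\gamma^{-1}\log\gamma^{-1}\rceil$ and $a_{i+1}=\lfloor(1+\gamma)a_i\rfloor$, and put $s_i=2^{a_i}$. Since $\gamma a_i\ge2$, we have $a_{i+1}\ge(1+\gamma/2)a_i\ge a_i+1$. So $s_J\ge\Delta$ for some $J=O(m^2\log\log\Delta)$. Each link $\LL(v)$ is the union of $\LL(v;s_0)$ and the families $\LL(v;s_i,s_{i+1})$ with $0\le i<J$.

We have $s_i\ge\gamma^{-2/\gamma}$ and $s_{i+1}\le s_i^{1+\gamma}$. By Lemma~\ref{lem:key}, the number of vertices with $\tau^*(\LL(v;s_i,s_{i+1}))>2k$ for some $i$ is at most
\[
n\sum_{a\ge a_0}2^{-\gamma a}\le\frac{n\gamma^2}{1-2^{-\gamma}}\le2\gamma n\le\frac n4 .
\]
By Lemma~\ref{lem:stars}(i), at most $n/4$ vertices have $\tau(\LL(v;s_0))>8\delta(3+\ln s_0)$. Hence some vertex $v$ satisfies
\[
\tau^*(\LL(v;s_0))=O(\delta m^2\log m)\qquad\text{and}\qquad\tau^*(\LL(v;s_i,s_{i+1}))\le2k\quad(0\le i<J).
\]
Round each of these $J+1$ families separately, using \eqref{eq:round} and Observation~\ref{obs:vc}. As $k=O(\delta\log\delta)$ and $m=O(\delta^3\log^2\delta)$, we obtain a hitting set of $\LL(v)$ of size
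\[
O(\delta^2m^2\log^2m)+J\cdot O(\delta k\log k)=O(\delta^8\log^6\delta\cdot\log\log\Delta)=O(\delta^9\log\log\Delta).
\]
The same argument applies to every $H[S]$, so Observation~\ref{obs:peel}(ii) gives the support.

For the algorithm, we may assume $\delta\le\max(n,2)$, so that $J$ is polynomial in $n$. At each step, solve the $J+1$ linear programs for every remaining vertex, and choose a vertex satisfying the bounds above. Sample from its fractional solutions until hitting sets are found, join the vertex to them, and continue without it. This takes expected polynomial time.
\end{proof}

\subsection{Supports of Radius Two}

We route every large hyperedge through a sparse random sample, on which the stars of Lemma~\ref{lem:stars} are cheap. The scheme resembles the one of \citet{AS87} for intervals. Let $H_t$ consist of the hyperedges of $H$ of size at most $t$.

\begin{lemma}\label{lem:radius}
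Let $\log t\ge11\delta$, and suppose that every $H_t[S]$ has a support with at most $D|S|$ edges. Then there is a graph on $X$ with $O((D+\delta)n)$ edges in which every hyperedge $E$ with $\log^3t<|E|\le t$ induces a subgraph of radius at most two.
\end{lemma}
\begin{proof}
We first count the hyperedges of $H_t$. Join two vertices if they lie in a common hyperedge of $H_t$. By Lemma~\ref{lem:stars}(iii), every set $S$ spans at most $3\delta t|S|$ edges of this graph, so the graph is $6\delta t$-degenerate. In a corresponding order, each nonempty hyperedge lies in the set formed by its last vertex and the earlier neighbors of that vertex. By Observation~\ref{obs:vc} and the Sauer--Shelah bound, $H_t$ has at most $n(6\delta t+2)^{2\delta+1}\le n\,t^{5\delta}$ nonempty hyperedges.

Form $R\subseteq X$ by taking each vertex independently with probability $\rho=1/\log t$. We use three kinds of edges.

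First, take a support of radius at most one for $H_t[R]$ from Lemma~\ref{lem:stars}(ii). Its expected size is $O(\delta\rho n\log t)=O(\delta n)$.

Second, join each $v\notin R$ to a smallest hitting set of its link in $H_t[R\cup\{v\}]$. Let $f(v,R)$ be the size of such a hitting set, defined for all $v\in X$. It is independent of the event $v\in R$. So by Observation~\ref{obs:peel}(i),
\[
\Ex\sum_{v\in X}f(v,R)=\frac1\rho\,\Ex\sum_{v\in R}f(v,R)\le\frac{2D\,\Ex|R|}{\rho}=2Dn .
\]

Third, add a spanning star on each hyperedge $E$ with $\log^3t<|E|\le t$ that misses $R$. A given one misses $R$ with probability at most $e^{-\log^2t}\le t^{-11\delta}$. The expected number of these edges is at most $n\,t^{5\delta}\cdot t\cdot t^{-11\delta}\le n$.

Some outcome therefore has $O((D+\delta)n)$ edges. If a hyperedge $E$ in the given range meets $R$, then one vertex of $E\cap R$ is adjacent to the rest of $E\cap R$, and every vertex of $E\setminus R$ has a neighbor in $E\cap R$. If it misses $R$, it has its own star.
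\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Put $t_0=n$. While $\log t_i\ge11\delta$, apply Lemma~\ref{lem:radius} with $t=t_i$, and put $t_{i+1}=\log^3t_i$. By Theorem~\ref{thm:upper} we may take $D=O(\delta^9x_i)$, where $x_i=\log\log t_i$. During this process $x_i\ge\log22$, so $x_{i+1}=\log(3x_i)\le0.9\,x_i$. The total number of edges is thus $O(\delta^9n\log\log n)$.

The hyperedges that remain have size less than $2^{11\delta}$. Lemma~\ref{lem:stars}(ii) handles them with $O(\delta^2n)$ further edges. The union of all these graphs is the required support.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Weak Supports}

A \emph{weak support} is a graph with an edge inside every hyperedge of size at least two. \citet{RS26} point out that weak supports suffice for coloring, and that sparse supports can fail to exist where weaker notions are sparse. For hereditary classes we can measure the difference.

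\begin{corollary}
In a hereditary class whose $n$-vertex members have weak supports with $O(n)$ edges, they have supports with $O(n\log\log n)$ edges. This is best possible.
\end{corollary}
\begin{proof}
A weak support contains the Delaunay graph, so Theorem~\ref{thm:upper} applies.

For tightness, by Theorem~\ref{thm:lower} it suffices to show that Delaunay density at most $\delta$ gives a weak support with at most $2\delta n$ edges. Repeatedly delete a vertex of degree at most $2\delta$ in the current Delaunay graph, after joining it to its neighbors there. In each hyperedge of size at least two, the last two vertices to be deleted become adjacent.
\end{proof}

\subsection{Regions in the Plane}

\begin{proof}[Proof of Corollary~\ref{cor:union}]
We bound the Delaunay density by the sampling argument of \citet{CS89}, as in \citet{S07}. Consider a subfamily of $N$ regions. Each of its Delaunay edges comes from a face of its arrangement covered by exactly two regions.

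Call a crossing of two boundary curves \emph{shallow} if it lies in at most two other regions of the subfamily. Keep each region independently with probability $1/2$. A shallow crossing is then a vertex of the union of the kept regions with probability at least $1/16$. So there are at most $8uN$ shallow crossings.

A face of depth two either has a shallow crossing on its boundary, or is bordered by a curve without crossings. Each crossing borders at most four faces, and each curve without crossings borders two. The Delaunay density is therefore $O(u)$, and Theorem~\ref{thm:radius} applies. For fat triangles, \citet{ABES14} proved that any $N$ of them have a union of complexity $O(N\log^*N)$. So we may take $u=O(\log^*n)$.
\end{proof}

\subsection{Cross-free Systems}

An intersection system consists of a graph and two families $\mathcal H$ and $\mathcal K$ of connected subgraphs. Its hypergraph has vertex set $\mathcal H$, and each $K\in\mathcal K$ gives the hyperedge of all members of $\mathcal H$ that meet $K$. \citet{RS26} proved that if the graph is embedded on an orientable surface of genus $g$ so that each of the two families is cross-free, then this hypergraph has a support of genus at most $g$. Being cross-free is a condition on pairs of subgraphs, so it passes to subfamilies.

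\begin{proof}[Proof of Corollary~\ref{cor:crossfree}]
By the theorem just quoted and Euler's formula, every $H[S]$ has a support with at most $D|S|$ edges, where $D=3+6g$. In particular we may take $\delta=D$. Run the proof of Theorem~\ref{thm:radius} with this value of $D$ in every round. There are $O(\log^*n)$ rounds, and for fixed $g$ each of them, as well as the final step, uses $O(n)$ edges.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Hypergraphs of bounded Delaunay density have supports with $O(n\log\log n)$ edges, even of radius two, and some of them need that many edges at any radius. A hereditary class has linear supports exactly when, for some $k$, none of its nonempty members has a fractional $k$-sunflower at every vertex.

Several questions remain. Our bound is tight in $n$ for each fixed $\delta\ge11$, but we have not determined the right power of $\delta$. It is also open whether the fractional sunflowers in Theorem~\ref{thm:char} can be replaced by ordinary ones, that is, by $k$ pairwise disjoint petals at every vertex.

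The hypergraphs of Theorem~\ref{thm:lower} are random and have no evident planar realization of small union complexity. Does every family of planar regions with linear union complexity have a dual support with $O(n)$ edges?

\end{document}
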